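\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The almost complex Monge-Amp\`ere equation]{A short solution of the Monge-Amp\`ere equation on almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu, Tosatti and Weinkove that the Monge-Amp\`ere equation is uniquely solvable on every compact almost Hermitian manifold. One application of the maximum principle bounds both the gradient and the real Hessian, and the third order terms are removed by completing one square.
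\end{abstract}
\maketitle

\section{Introduction}

On a compact K\"ahler manifold, a volume form with the correct total mass comes from exactly one K\"ahler metric in a given class. Yau \cite{Y} proved this by solving a complex Monge-Amp\`ere equation, and that equation makes sense under much weaker hypotheses. Following work of Cherrier \cite{Ch}, Tosatti-Weinkove \cite{TW1} solved it without the condition $d\omega=0$, at the price of an unknown constant on the right hand side.

One can also give up the integrability of the complex structure $J$, by setting
$$\ddbar\vp=\tfrac12\,(d(Jd\vp))^{(1,1)}.$$
The Dirichlet problem for the resulting equation was studied by Harvey-Lawson \cite{HL} and Pli\'s \cite{P}. The compact case was settled by Chu-Tosatti-Weinkove \cite{CTW}, and the purpose of this paper is to give a simpler proof of their theorem. Manifolds are always connected and without boundary.

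\begin{theorem}[\cite{CTW}]\label{main}
Let $(M^{2n},\omega,J)$ be compact and almost Hermitian, and let $F\in C^\infty(M)$. There is exactly one pair $(\vp,b)\in C^\infty(M)\times\mathbb{R}$ such that
\begin{equation}\label{ma}
(\omega+\ddbar\vp)^n=e^{F+b}\omega^n,\qquad \omega+\ddbar\vp>0,\qquad \sup_M\vp=0.
\end{equation}
\end{theorem}

The substance of the theorem lies in the \emph{a priori} estimates, which we also recover in full.

\begin{theorem}[\cite{CTW}]\label{main2}
With $(M,\omega,J)$ and $F$ as above, suppose that $\vp\in C^\infty(M)$ satisfies
\begin{equation}\label{ma2}
(\omega+\ddbar\vp)^n=e^{F}\omega^n,\qquad \omega+\ddbar\vp>0,\qquad \sup_M\vp=0.
\end{equation}
Then each $C^k$ norm of $\vp$ is bounded in terms of $k$, $(M,\omega,J)$ and bounds for $F$ and its derivatives.
\end{theorem}

Some comments are in order.

\medskip
\noindent
1. The proof in \cite{CTW} first bounds the gradient by a maximum principle argument, and then bounds the real Hessian by a second and much longer one. There the largest eigenvalue is perturbed to make it smooth, the eigenvalues of the complex Hessian are sorted by size, the top eigenvector is located relative to this sorting, and several cases are treated in turn. Later extensions, such as \cite{Chu, CHZ, Z}, build on this scheme. A shorter version appears in \cite{CTW2}, but it is for K\"ahler manifolds and assumes bounds on the gradient and the Laplacian. The proof below uses none of these steps or assumptions.

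\medskip
\noindent
2. As in \cite{CTW}, the $C^2$ bound that we obtain is independent of $\inf_M F$.

\medskip
\noindent
3. We quote only classical elliptic theory: the strong maximum principle, the weak Harnack inequality, Schauder theory, and the Evans-Krylov estimate for Bellman equations. No result of \cite{CTW} is used, and Gauduchon metrics and Green functions are not needed.

\medskip
\noindent
{\bf Outline of the proof.} The zero order estimate, in Section \ref{zero}, is not new. It is the argument of B\l ocki \cite{Bl} and Sz\'ekelyhidi \cite{S}, which was carried over to this setting in \cite{CTW}.

Following Pli\'s \cite{P} and \cite{CTW}, we then work directly with the largest eigenvalue $\lambda$ of a real Hessian. In Section \ref{first} we observe that $K=1+\sup|d\vp|^2$ is at most $C\sup\lambda$, by interpolation. In Section \ref{second} we prove that $(\sup\lambda)^2\le CK$, and the two inequalities bound both quantities. Closing the estimates by interpolation is an old device. It was recently applied to complex Hessian equations on K\"ahler manifolds in \cite{ZZ, HZZ}.

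The main new point is Lemma \ref{key}, a differential inequality for $\log\lambda$. Let $u$ touch $\log\lambda$ from above at a point, let $V$ be a top eigenvector there, and let $(e_i)$ be a frame of $(1,0)$ vector fields. We evaluate the Hessian on an extension $Y$ of $V$ which at that point satisfies
\begin{equation}\label{choice}
[Y,e_i]=e_i(u)\,V^{(1,0)}.
\end{equation}
Commuting with the frame would already cancel the linear third order terms caused by non-integrability. The right hand side of \eqref{choice} imitates the multiplication of $V^{(1,0)}$ by a holomorphic function, and it turns the remaining third order terms into a square. The only quadratic loss is $|du|^2/\lambda$. Since this is measured in the \emph{background} metric, it is easy to absorb.

Several ingredients here have precedents. The freedom to choose the first derivatives of $Y$ is the basis of Andrews' tensor maximum principle \cite{A}. Tosatti-Weinkove \cite{TW2} applied it to the complex Hessian on Hermitian manifolds, together with touching functions as in \cite{BCD}, and our test function has the same form as theirs. The two sources of good third order terms, and the role of $V^{(1,0)}$, were found in \cite{CTW}. Differentiation along vector fields adapted to the equation goes back to Bedford-Taylor \cite{BT} and Krylov (see \cite{DS}). What we add is the choice \eqref{choice} and the inequality that it yields.

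Section \ref{complete} contains the standard passage to higher order estimates and to Theorem \ref{main}.

\section{Notation and basic facts}\label{basic}

Let $g=\omega(\cdot,J\cdot)$. Tensors are extended complex multilinearly, and norms of vectors and tensors are taken with respect to $g$, so that $|X|^2=g(X,\ov X)$. Until Section \ref{complete}, $\vp$ is a smooth solution of \eqref{ma2}. A constant is \emph{uniform} if it depends only on $(M,\omega,J)$, on upper bounds for $F$ and $|dF|$, and on a lower bound for the Hessian of $F$. We write $C$ and $c$ for uniform positive constants, and $O(a)$ for a quantity of absolute value at most $Ca$.

\subsection*{A real Hessian}
For $(1,0)$ vector fields $X,Y$ and a function $f$, evaluating $d(\db f)$ on $(X,\ov Y)$ gives
$$(\de\db f)(X,\ov Y)=X\ov Yf-[X,\ov Y]^{(0,1)}f.$$
Let $\nabla$ be the Levi-Civita connection. The expression $B(X,\ov Y)=[X,\ov Y]^{(0,1)}-\nabla_X\ov Y$ is tensorial and satisfies $\ov{B(X,\ov Y)}=B(Y,\ov X)$. It therefore extends to a real symmetric tensor $B$ that vanishes on pairs of vectors of the same type. Then $D=\nabla+B$ is a torsion-free connection, and
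$$D^2f(X,\ov Y)=(\de\db f)(X,\ov Y).$$
It need not preserve $g$ or $J$. Define the real symmetric tensor
$$H=g+D^2\vp.$$
The Hermitian form $\ti g(X,\ov Y)=H(X,\ov Y)$ on $T^{(1,0)}M$ is the metric of $\ti\omega=\omega+\ddbar\vp$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\ti g$, and let $\lambda$ be the largest eigenvalue of $H$, all with respect to $g$. For a real vector $X\ne0$, the positivity of $\ti g$ says that $H(X,X)+H(JX,JX)>0$. Hence
\begin{equation}\label{eig}
-\lambda g\le H\le\lambda g,\qquad 0<\mu_i\le\lambda,\qquad \tr_gH=2\sum_i\mu_i.
\end{equation}
The equation reads $\mu_1\cdots\mu_n=e^F$, so at any point
\begin{equation}\label{lowup}
\min_i\mu_i\ge c\quad\Longrightarrow\quad\max_i\mu_i\le C.
\end{equation}
As $D$ is torsion-free, the Ricci identities show that
\begin{equation}\label{comm}
\begin{split}
&DH\ \text{ is totally symmetric up to an error } O(1+|d\vp|),\\
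&D^2H\ \text{ is totally symmetric up to an error } O(1+|d\vp|+\lambda).
\end{split}
\end{equation}

\subsection*{Frames}
Fix a finite cover of $M$ by compact sets, with a $g$-unitary frame on a neighborhood of each. When computing at a point $x_0$, we pick a set containing $x_0$ and extend each $(1,0)$ vector $X$ at $x_0$ with constant coefficients in the corresponding frame. Then, at $x_0$,
\begin{equation}\label{ext}
|DX|+|D^2X|\le C|X|.
\end{equation}
Choose $e_1,\dots,e_n\in T^{(1,0)}_{x_0}M$ to be \emph{unitary for $\ti g$} and orthogonal for $g$, so that $|e_i|^2=1/\mu_i$, and extend them in this way. The functions $g(e_i,\ov e_j)$ are constant. Thus near $x_0$ the Hermitian matrix $h_{i\ov j}=H(e_i,\ov e_j)$ satisfies
\begin{equation}\label{eq}
\log\det h=F+\text{const},\qquad h(x_0)=\mathrm{Id}.
\end{equation}
We write $f_i=e_i(f)$. The linearized operator is $Lf=\tr_{\ti\omega}\ddbar f$. At $x_0$ we have
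\begin{equation}\label{L}
Lf=\sum_iD^2f(e_i,\ov e_i),\qquad L\vp=n-\tau,\qquad \tau:=\sum_i|e_i|^2\ge ne^{-F/n}\ge c,
\end{equation}
and every real $1$-form $\sigma$ satisfies
\begin{equation}\label{norms}
|\sigma|^2=2\sum_i\mu_i|\sigma(e_i)|^2.
\end{equation}

\section{Zero order estimate}\label{zero}

\begin{proposition}\label{c0}
We have $|\vp|\le C$.
\end{proposition}

\begin{proof}
By \eqref{eig}, the nonnegative function $-\vp$ satisfies $\tr_gD^2(-\vp)\le2n$. Cover $M$ by finitely many coordinate balls $B_k$ whose doubles are relatively compact in their charts. The weak Harnack inequality \cite[Theorem 9.22]{GT} gives a uniform $p>0$ such that
$$\Big(\int_{B_k}|\vp|^p\Big)^{1/p}\le C\Big(1+\inf_{B_k}|\vp|\Big).$$
The left hand side in turn controls the infimum of $|\vp|$ on every ball that meets $B_k$. Starting from a ball in which $\vp$ has a zero, and using connectedness, we get $\int_M|\vp|^p\omega^n\le C$. It remains to show that $\vp\le\inf_M\vp+1$ on a set of measure at least $c$.

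Take a coordinate unit ball $B$, centered at a minimum point of $\vp$, in which $g$ is uniformly equivalent to the Euclidean metric and the Christoffel symbols of $D$ are uniformly bounded. Write $\de v$ and $\de^2v$ for the Euclidean gradient and Hessian. For $0<\ve<1$, put $v=\vp+\ve|x|^2$ and
$$\Sigma=\{x\in B\ :\ |\de v|<\ve/2,\ \ \de^2v\ge0,\ \ \vp\le\vp(0)+\ve\}.$$
If $|\xi|<\ve/2$, then $v-\xi\cdot x$ is larger on the boundary of $B$ than at $0$. So it has an interior minimum, which lies in $\Sigma$. Thus $\de v$ maps $\Sigma$ onto the ball of radius $\ve/2$.

On $\Sigma$ we have $|\de\vp|\le3\ve$, and so $H=g+\de^2v+O(\ve)$. Fix a uniform $\ve$ so small that $H\ge\frac12g+\de^2v$ on $\Sigma$. There $\mu_i\ge\frac12$, so $\tr_gH\le C$ by \eqref{lowup} and \eqref{eig}, and hence $0\le\de^2v\le C\,\mathrm{Id}$. The area formula now gives
$$c\,\ve^{2n}\le\int_\Sigma\det\de^2v\le C|\Sigma|,$$
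which is the required lower bound for the measure.
\end{proof}

\section{First order terms}\label{first}

Set
$$K=1+\sup_M|d\vp|^2,\qquad \Lambda=\sup_M\lambda.$$
The following interpolation inequality takes the place of a gradient estimate.

\begin{proposition}\label{interp}
We have $K\le C\Lambda$.
\end{proposition}

\begin{proof}
At a minimum of $\vp$ we have $H\ge g$, so $\Lambda\ge1$. By compactness, there is a uniform $t_0>0$ such that every $D$-geodesic $\gamma$ with unit initial velocity exists on $[0,t_0]$ and has speed at most $2$ there. Along it, $(\vp\circ\gamma)''=D^2\vp(\gamma',\gamma')\le4\Lambda$. Starting at any $x$ in the direction of steepest descent, Proposition \ref{c0} gives
$$-C\le\vp(\gamma(t))\le-t\,|d\vp|(x)+2\Lambda t^2.$$
Now take $t=t_0/\sqrt\Lambda$.
\end{proof}

We will also need the usual Bochner-type inequality. At a point $x_0$, with the frame of Section \ref{basic}, put
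$$G=\frac1K\sum_i|H(e_i,\cdot)|^2.$$

\begin{lemma}\label{bochner}
The function $q=|d\vp|^2/K$ satisfies, at $x_0$,
$$\sum_i|q_i|^2\le C(G+\tau),\qquad Lq\ge G-C\tau.$$
\end{lemma}

\begin{proof}
Let $\theta=d\vp/\sqrt K$, so that $q=|\theta|^2\le1$, and let $\xi$ be the vector dual to $\theta$. Put $a_i=|H(e_i,\cdot)|/\sqrt K$. Since $D\theta=(H-g)/\sqrt K$, we have $|D_{e_i}\theta|=a_i+O(|e_i|)$. This gives the first inequality, and also
$$Lq=2G+2\re\sum_i(D^2_{e_i,\ov e_i}\theta)(\xi)+O\Big(\tau+\sum_ia_i|e_i|\Big),$$
where the error includes the terms in which $g$ is differentiated. By \eqref{comm},
$$(D^2_{e_i,\ov e_i}\theta)(\xi)=K^{-1/2}(D_\xi H)(e_i,\ov e_i)+O(|e_i|^2).$$
Differentiating \eqref{eq} along $\xi$, and using \eqref{ext} and $\tau\ge c$, we find
$$\sum_i(D_\xi H)(e_i,\ov e_i)=\xi(F)-2\re\sum_iH(D_\xi e_i,\ov e_i)=O\Big(\tau+\sqrt K\sum_ia_i|e_i|\Big).$$
Therefore $Lq\ge2G-C\tau-C\sqrt{G\tau}$, and the second inequality follows.
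\end{proof}

\section{Second order estimate}\label{second}

The goal of this section is the following bound.

\begin{proposition}\label{c2}
We have $\Lambda+K\le C$. In particular $\|\vp\|_{C^2(M)}\le C$.
\end{proposition}

All the work on third order terms is contained in one lemma.

\begin{lemma}\label{key}
Let $u$ be a smooth function with $\log\lambda\le u$ near $x_0$ and equality at $x_0$. Suppose that $\rho:=\lambda(x_0)\ge\sqrt K$. Then, at $x_0$,
\begin{equation}\label{keyineq}
Lu\ge-\frac{|du|^2}{\rho}-C\tau-C\sum_i|e_i||u_i|,
\end{equation}
where $C$ is uniform and does not depend on $u$.
\end{lemma}

\begin{proof}
Put
$$U=\sum_i|u_i|^2,\qquad E=\rho\sum_i\big(|e_i|^2+|e_i||u_i|\big),$$
and note that $E\ge c$. Since $\rho\ge\sqrt K$, the tensor $H$ and both errors in \eqref{comm} are $O(\rho)$ at $x_0$.

The tensor $S=e^ug-H$ is nonnegative near $x_0$, and there is a real unit vector $V$ at $x_0$ with $S(V,\cdot)=0$. Write
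$$Z=V^{(1,0)}=\tfrac12(V-\mn JV)=\sum_jz_je_j.$$
Then $g(Z,V)=g(Z,\ov Z)=\frac12$ and $H(Z,\ov Z)=\sum_j|z_j|^2=|z|^2$. Set
$$N_i=D_Ve_i,\qquad P_{i\ov j}=V(h_{i\ov j}),\qquad T=4\re\sum_i(D_VH)(N_i,\ov e_i).$$
The matrix $P$ is Hermitian, and $|N_i|\le C|e_i|$ by \eqref{ext}. For matrices we use the norm $|P|^2=\sum_{i,j}|P_{i\ov j}|^2$.

\medskip
\noindent
\emph{Step 1: the equation.} Differentiate \eqref{eq} twice along the $D$-geodesic with initial velocity $V$. At $x_0$ this gives
$$\sum_ih_{i\ov i}''-|P|^2=D^2F(V,V)\ge-C.$$
By the Leibniz rule and \eqref{ext},
$$\sum_ih''_{i\ov i}=\sum_i(D^2_{V,V}H)(e_i,\ov e_i)+T+O(E).$$
Exchanging the two pairs of arguments by \eqref{comm}, we obtain
\begin{equation}\label{twice}
\re\sum_i(D^2_{e_i,\ov e_i}H)(V,V)\ge|P|^2-T-CE.
\end{equation}

\medskip
\noindent
\emph{Step 2: the maximum principle.} The first derivatives of a real vector field in the directions $e_i$ can be prescribed freely at $x_0$; those in the directions $\ov e_i$ are then their conjugates. So there is a real vector field $Y$ such that, at $x_0$,
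$$Y=V,\qquad D_{e_i}Y=W_i:=N_i-u_iZ.$$
This is the choice \eqref{choice}. The nonnegative function $S(Y,Y)$ vanishes at $x_0$, so $L(S(Y,Y))\ge0$ there. The second derivatives of $Y$ drop out because $S(V,\cdot)=0$, and we are left with
\begin{equation}\label{three}
0\le\re\sum_i(D^2_{e_i,\ov e_i}S)(V,V)+4\re\sum_i(D_{\ov e_i}S)(W_i,V)+2\sum_iS(W_i,\ov W_i).
\end{equation}
Call the three terms $\mathrm{I}$, $\mathrm{II}$ and $\mathrm{III}$. In each of them, a derivative that falls on $g$ contributes $O(E)$.

Since $L(e^u)=\rho Lu+\rho U$, the inequality \eqref{twice} gives
\begin{equation}\label{I}
\mathrm{I}\le\rho Lu+\rho U-|P|^2+T+CE.
\end{equation}
Next, $|W_i|\le C(|e_i|+|u_i|)$ and $g(W_i,V)=-\frac12u_i+O(|e_i|)$. Using \eqref{comm},
\begin{align*}
\sum_i(D_{\ov e_i}S)(W_i,V)&=\rho\sum_i\ov{u_i}\,g(W_i,V)-\sum_i(D_VH)(W_i,\ov e_i)+O(E)\\
&=-\tfrac12\rho U-\sum_i(D_VH)(N_i,\ov e_i)+\sum_iu_i(D_VH)(Z,\ov e_i)+O(E).
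\end{align*}
Extend $Z$ as $\sum_jz_je_j$ with constant $z_j$. By \eqref{ext}, applied to $Z$ and to $e_i$,
$$(D_VH)(Z,\ov e_i)=V\big(H(Z,\ov e_i)\big)+O(\rho|e_i|)=\sum_jz_jP_{j\ov i}+O(\rho|e_i|).$$
Therefore
\begin{equation}\label{II}
\mathrm{II}=-2\rho U-T+4\re\sum_{i,j}u_iz_jP_{j\ov i}+O(E).
\end{equation}
Finally, $S=O(\rho)$ and $S(Z,\ov Z)=\frac12\rho-|z|^2$, so
\begin{equation}\label{III}
\mathrm{III}=\rho U-2|z|^2U+O(E).
\end{equation}
When we add \eqref{I}, \eqref{II} and \eqref{III}, both $T$ and $\rho U$ cancel. Thus
\begin{equation}\label{sum}
\rho Lu+CE\ge|P|^2-4\re\sum_{i,j}u_iz_jP_{j\ov i}+2|z|^2U.
\end{equation}

\medskip
\noindent
\emph{Step 3: the square.} Let $R$ be the Hermitian matrix $R_{j\ov i}=\ov{z_j}\,\ov{u_i}+u_jz_i$. Since $\sum_jz_ju_j=Z(u)$, we have
$$\sum_{i,j}P_{j\ov i}\ov{R_{j\ov i}}=2\re\sum_{i,j}u_iz_jP_{j\ov i},\qquad |R|^2=2|z|^2U+2\re\big(Z(u)^2\big).$$
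So the right hand side of \eqref{sum} equals $|P-R|^2-2\re(Z(u)^2)$. This is at least $-2|Z|^2|du|^2=-|du|^2$, and dividing by $\rho$ gives \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{c2}]
For constants $0<\delta\le1\le A$, to be chosen uniformly, set
$$w=e^{-A\vp}\ge1,\qquad \psi=\delta q+w,\qquad Q=\log\lambda+\psi.$$
We write $C_A$ for constants that may also depend on $A$. The constants $C$ do not depend on $A$ or $\delta$ until these have been fixed.

The continuous function $Q$ attains its maximum at some point $x_0$. Let $\rho=\lambda(x_0)$. Since $0\le\psi\le C_A$ by Proposition \ref{c0}, we have $\Lambda\le C_A\rho$. With Proposition \ref{interp} this gives
\begin{equation}\label{Krho}
K\le C\Lambda\le C_A\rho.
\end{equation}
It is therefore enough to prove that $\rho^2\le CK$, and in doing so we may assume that $\rho\ge\sqrt K$. Lemma \ref{key}, applied to $u=Q(x_0)-\psi$, then shows that at $x_0$,
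\begin{equation}\label{Lpsi}
L\psi\le\frac{|d\psi|^2}{\rho}+C\tau+C\sum_i|e_i||\psi_i|.
\end{equation}
On the left, Lemma \ref{bochner} and \eqref{L} give
$$L\psi\ge\delta G-C\tau+Aw(\tau-n)+A^2w\sum_i|\vp_i|^2.$$
On the right, we use \eqref{norms} with $\mu_i\le\rho$, and \eqref{Krho}, to get
$$\frac{|d\psi|^2}{\rho}\le\frac{2\delta^2|dq|^2}{\rho}+\frac{2A^2w^2K}{\rho}\le4\delta^2\sum_i|q_i|^2+C_A.$$
Since $\psi_i=\delta q_i-Aw\vp_i$, Young's inequality bounds the last term of \eqref{Lpsi} by
$$\delta^2\sum_i|q_i|^2+A^2w\sum_i|\vp_i|^2+Cw\tau.$$
The terms in $\vp_i$ cancel, and $\sum_i|q_i|^2\le C(G+\tau)$ by Lemma \ref{bochner}. Hence
$$\delta G+Aw\tau\le C_0(\delta^2G+w\tau)+C_A,$$
for a uniform $C_0\ge1$ independent of $\delta$ and $A$. Fixing $\delta=1/(2C_0)$ and $A=C_0+1$, we conclude that
$$G+\tau\le C\quad\text{at }x_0.$$
As $\tau=\sum_i1/\mu_i$, it follows from \eqref{lowup} that $\mu_i\le C$ at $x_0$. If $V$ is a unit vector with $H(V,\cdot)=\rho\,g(V,\cdot)$, then by \eqref{norms},
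$$\rho^2=|H(V,\cdot)|^2=2\sum_i\mu_i|H(V,e_i)|^2\le CKG\le CK.$$
By \eqref{Krho} this bounds $\rho$, and then $\Lambda$ and $K$. The $C^2$ bound follows from \eqref{eig} and Proposition \ref{c0}.
\end{proof}

\section{Proofs of the main theorems}\label{complete}

From now on constants may depend on bounds for $|F|$ and its derivatives. We use the Evans-Krylov estimate in the following standard form (\cite{Sa}; see also \cite[Chapters 6 and 8]{CC}). Suppose that a $C^2$ function $v$ on a Euclidean ball solves a Bellman equation
\begin{equation}\label{bellman}
\inf_s\big\{a_s^{kl}(x)\,\de_k\de_lv+f_s(x)\big\}=0,
\end{equation}
where $(a_s^{kl})\ge C^{-1}\mathrm{Id}$, $|v|\le C$, and the $C^{0,1}$ norms of all $a_s^{kl}$ and $f_s$ are at most $C$. Then $v$ is bounded in $C^{2,\alpha}$ on the concentric ball of half the radius. The exponent $\alpha\in(0,1)$ and the bound depend only on $C$, the radius and the dimension.

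\begin{proof}[Proof of Theorem \ref{main2}]
Work in a coordinate ball with a fixed $g$-unitary frame, and let $h$ now be the matrix of $\ti g$ in that frame. By Proposition \ref{c2} and the equation, $C^{-1}\le h\le C$. For a positive Hermitian matrix $s$ we have $\log\det(sh)\le\tr(sh)-n$, with equality when $s=h^{-1}$. Hence
$$\min_{C^{-1}\le s\le C}\big\{\tr(sh)-\log\det s-n-F\big\}=0.$$
This is an equation of the form \eqref{bellman} for $\vp$. The first derivatives of $\vp$ are put into $f_s$, which is allowed because they are uniformly Lipschitz by Proposition \ref{c2}. So $\vp$ is bounded in $C^{2,\alpha}$. The linearized operator therefore has coefficients bounded in $C^\alpha$. Differentiating the equation and applying the Schauder estimates repeatedly bounds all higher derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\alpha\in(0,1)$. On the open convex set of $\vp\in C^{2,\alpha}(M)$ with $\omega+\ddbar\vp>0$, define
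$$\mathcal M(\vp)=\log\frac{(\omega+\ddbar\vp)^n}{\omega^n}\in C^\alpha(M).$$
Its derivative $L_\vp$ is elliptic and has no zero order term. Any operator $L$ of this kind has the following property:
\begin{equation}\label{const}
\text{if $L\eta$ is constant, then $L\eta=0$ and $\eta$ is constant.}
\end{equation}
The first claim follows by looking at the maximum and the minimum of $\eta$, and the second from the strong maximum principle.

If $(\vp,b)$ and $(\vp',b')$ both solve \eqref{ma}, then $L(\vp-\vp')=b-b'$ for the operator $L=\int_0^1L_{t\vp+(1-t)\vp'}\,dt$. By \eqref{const} and the normalization, the two pairs coincide.

For existence, fix a point $y\in M$, and let $\mathcal T$ be the set of $t\in[0,1]$ for which the equation
\begin{equation}\label{path}
\mathcal M(\vp)-\vp(y)=tF
\end{equation}
has a solution. It contains $0$, and every solution is smooth by Schauder theory.

The derivative of the left hand side of \eqref{path} is $\eta\mapsto L_\vp\eta-\eta(y)$. This map is injective by \eqref{const}. It is also a compact perturbation of $L_\vp-1:C^{2,\alpha}(M)\to C^\alpha(M)$, which is an isomorphism by the maximum principle and Schauder theory. So it is invertible, and $\mathcal T$ is open by the inverse function theorem.

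If $\vp$ solves \eqref{path}, then $\mathcal M(\vp)\le0$ at a maximum of $\vp$ and $\mathcal M(\vp)\ge0$ at a minimum. Hence $|\vp(y)|\le\sup_M|F|$. Theorem \ref{main2}, applied to $\vp-\sup_M\vp$ with $tF+\vp(y)$ in place of $F$, now bounds $\vp$ in every $C^k$, independently of $t$. By the equation, $\omega+\ddbar\vp$ then has a positive lower bound independent of $t$. So $\mathcal T$ is closed by the Arzel\`a-Ascoli theorem.

Thus $1\in\mathcal T$. If $\vp$ is the corresponding solution, then the pair $(\vp-\sup_M\vp,\ \vp(y))$ solves \eqref{ma}.
\end{proof}

\end{document}
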